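\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_I\!\int_\Omega}

\title{Reaction--diffusion systems driven by a reservoir:\\ global solutions, absorbing sets and periodic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

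\begin{abstract}
We study reaction--diffusion systems with entropy dissipating reactions of unrestricted growth, in which arbitrary nonnegative concentrations are prescribed on a part of the boundary. We prove global existence of renormalized solutions and weak--strong uniqueness. For solenoidal drifts, we obtain a bounded absorbing set, a compact trajectory attractor, and stationary and time periodic solutions. The boundary data need not be close to chemical equilibrium.
\end{abstract}

\tableofcontents

\section{Introduction}\label{I}

A chemical reactor is kept away from equilibrium by exchanging matter with its surroundings. A basic way to model this, common in the theory of dissipative structures (see Nicolis and Prigogine \cite{NP}), is to prescribe the concentrations on the boundary. The concentrations $u=(u_1,\dots,u_n)$ of $n$ species in a bounded domain $\Omega\subset\RR^d$ then satisfy

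\begin{mdframed}
\begin{equation}\label{i1}
\partial_t u_i-\operatorname{div}J_i(u)=R_i(u),\qquad J_i(u)=A_i\nabla u_i-u_i b_i,\qquad i=1,\dots,n.
\end{equation}
\end{mdframed}

\noindent Here $A_i(t,x)$ are the diffusion tensors, $b_i(t,x)$ the drifts, and $R_i$ the reaction rates. A part $\Gamma$ of the boundary touches the reservoir, and the rest, with outer normal $\nu$, is impermeable:

\begin{mdframed}
\begin{equation}\label{i2}
u=g\ \text{ on }\Gamma,\qquad J_i(u)\cdot\nu=0\ \text{ on }\partial\Omega\setminus\Gamma.
\end{equation}
\end{mdframed}

\noindent We assume that the reactions dissipate entropy: for some constants $\mu_i$,
\begin{equation}\label{i3}
\sum_i R_i(u)(\log u_i+\mu_i)\le0\quad\text{for all }u\in(0,\infty)^n.
\end{equation}
This covers mass action kinetics for a single reversible reaction of any order, and for every detailed balanced or complex balanced network, see Horn and Jackson \cite{HJ}, Fellner and Tang \cite{FT}.

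Our aim is a global theory of \eqref{i1}--\eqref{i3} for large data. When the diffusivities differ there is no maximum principle, and the available estimates do not make $R(u)$ integrable, see Pierre \cite{Pi}. Fischer \cite{Fi1} overcame this by introducing \emph{renormalized} solutions. He proved their global existence, and later weak--strong uniqueness \cite{Fi2}, under inflow and outflow conditions on the fluxes. The theory has been extended to cross-diffusion by Chen and J\"ungel \cite{CJ}, to energy--reaction--diffusion systems by Fischer, Hopf, Kniely and Mielke \cite{FHKM}, and recently to nonlinear interface conditions by Hopf and Tang \cite{HT}. All these results concern flux conditions. As noted in \cite[Section 2]{Fi2}, other boundary conditions can be treated only once a suitable entropy estimate is available.

For Dirichlet data, such an estimate is the main difficulty. Multiplying \eqref{i1} by $\log u_i+\mu_i$ leaves an unknown boundary flux. Multiplying by $\log(u_i/g_i)$ removes this flux but creates the term
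\begin{equation}\label{i4}
-\iO\sum_i R_i(u)(\log g_i+\mu_i).
\end{equation}
In general, unless $g$ is a chemical equilibrium, \eqref{i4} has no sign and grows as fast as $R$. It is not even defined if some species is absent from the reservoir. The known results for Dirichlet data therefore use other tools. Pierre, Suzuki and Umakoshi \cite{PSU} construct very weak solutions for constant diffusivities and study their convergence to a homogeneous equilibrium. They rely on $L^2$ duality, a method that controls reaction terms of at most quadratic growth. Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} allow discontinuous coefficients, but require mass control and an intermediate sum condition. To our knowledge, global existence for \eqref{i1}--\eqref{i3} with reactions of arbitrary order and non-equilibrium Dirichlet data has remained open, as have bounds uniform in time.

We solve the existence problem in any dimension, with measurable coefficients and no growth condition on $R$. For solenoidal drifts we also obtain uniform bounds, an attractor, and stationary and periodic states. The proof has three ingredients.

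\begin{itemize}
\item A \emph{ballistic free energy}, that is, a free energy taken relative to an extension of the boundary data. This device was used for prescribed wall temperatures in compressible fluids by Chaudhuri and Feireisl \cite{CF}, and for bounding time periodic flows by Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS}.

\item A \emph{logarithmic cut-off} of the linear part of this functional. The cut-off is due to Fischer \cite{Fi2}, who used it to compare a solution with a positive strong solution. We apply it with a reference state that solves no equation. Every source term created by the reservoir is then confined to a bounded range of concentrations.

\item A \emph{shift of the entropy} by a small quantity depending on the total concentration. It makes the entropy smooth up to $u_i=0$ at the cost of a bounded error in \eqref{i3}. This allows the boundary data, and the strong solution in the uniqueness theorem, to vanish.
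\end{itemize}

Section \ref{M} contains the hypotheses and the results. Approximate solutions are constructed in Section \ref{A}. The central estimates, valid for every renormalized solution, are derived in Section \ref{U}. We pass to the limit in Section \ref{C} and prove weak--strong uniqueness in Section \ref{W}.

\section{Main results}\label{M}

\subsection{Structural hypotheses}

Let $\Omega\subset\RR^d$, $d\ge1$, be a bounded Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be a Borel set of positive surface measure. The case $\Gamma=\partial\Omega$ is included. We write
\[
V=\{v\in H^1(\Omega): v=0\text{ a.e. on }\Gamma\},\qquad P=[0,\infty)^n,\qquad s=s(u)=\sum_i u_i .
\]
The Poincar\'e inequality holds on $V$. Throughout, we assume the following.

\begin{itemize}
\item[(H1)] The matrices $A_i$ and vectors $b_i$ are measurable on $\RR\times\Omega$. For some $0<\lambda\le\Lambda$ and all $p\in\RR^d$,
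\[
A_ip\cdot p\ge\lambda|p|^2,\qquad |A_ip|\le\Lambda|p|,\qquad |b_i|\le\Lambda .
\]
\item[(H2)] $R:P\to\RR^n$ is locally Lipschitz and satisfies \eqref{i3}.
\item[(H3)] $g:\RR\times\overline\Omega\to P$ is bounded and Lipschitz.
\end{itemize}

Letting $u_i\to0$ in \eqref{i3} with the other components fixed, and using continuity, we see that
\begin{equation}\label{m1}
R_i(u)\ge0\quad\text{whenever }u\in P,\ u_i=0.
\end{equation}
For the long time results we also require the drifts to be solenoidal:
\begin{equation}\label{m2}
\iO b_i(t,\cdot)\cdot\nabla v=0\quad\text{for all }v\in V\text{ and a.a. }t .
\end{equation}
This is the weak form of $\operatorname{div}b_i=0$ in $\Omega$ and $b_i\cdot\nu=0$ on $\partial\Omega\setminus\Gamma$. It allows $b_i=0$, as well as a flow of any strength entering and leaving through $\Gamma$.

\subsection{Renormalized solutions}

Set
\[
h(u)=(1+s)\log(2+s),\qquad \EE(u)=\iO h(u),\qquad
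G=G(u)=\sum_i\frac{|\nabla u_i|^2}{1+u_i}=4\sum_i\big|\nabla\sqrt{1+u_i}\big|^2 .
\]
For an open interval $I$, let $\TT(I)$ consist of all $\psi\in H^1(I\times\Omega)\cap L^\infty(I\times\Omega)$ that belong to $V$ for a.a. $t$ and vanish for $t$ outside a compact subset of $I$. The symbols $\partial_i$, $\partial_{ij}$ denote derivatives in the concentrations, and $\nabla$ is the full spatial gradient.

\begin{mdframed}
\begin{Definition}[{\bf renormalized solution}]\label{D1}
A measurable function $u:I\times\Omega\to P$ is a renormalized solution of \eqref{i1}, \eqref{i2} on $I$ if the following holds.
\begin{itemize}
\item {\bf Regularity and boundary values:} for each bounded interval $I_0\subset I$,
\begin{equation}\label{m3}
\sqrt{1+u_i}-\sqrt{1+g_i}\in L^2(I_0;V),\qquad i=1,\dots,n.
\end{equation}
\item {\bf Renormalized equation:}
\begin{equation}\label{m4}
\iQ\Big[-\xi(u)\partial_t\psi+\sum_iJ_i(u)\cdot\nabla\big(\psi\,\partial_i\xi(u)\big)-\psi\sum_i\partial_i\xi(u)R_i(u)\Big]=0
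\end{equation}
for all $\psi\in\TT(I)$ and all $\xi\in C^\infty(P)$ with compactly supported gradient.
\end{itemize}
If $I=(0,T)$, we say that $u$ has \emph{initial datum} $u_0$ if $u(t)\to u_0$ in $L^1(\Omega)$ as $t\to0$ outside a null set. If $T=\infty$, the solution is \emph{global}.
\end{Definition}
\end{mdframed}

This is the concept of \cite{Fi1}, with $\sqrt{1+u_i}$ in place of $\sqrt{u_i}$. The change is needed for vanishing boundary data: if $u_i$ behaves like the distance to $\Gamma$, then $\nabla\sqrt{u_i}\notin L^2$.

\subsection{Statement of the results}

A \emph{strong solution} on $[0,T]$ is a Lipschitz map $U:[0,T]\times\overline\Omega\to P$ with $U=g$ on $\Gamma$ such that
\begin{equation}\label{m5}
\iO\big[\partial_tU_i\,v+J_i(U)\cdot\nabla v-R_i(U)v\big]=0\quad\text{for all }v\in V,\text{ all }i,\text{ and a.a. }t.
\end{equation}

\begin{mdframed}
\begin{Theorem}[{\bf global existence and weak--strong uniqueness}]\label{T1}
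Assume {\rm(H1)--(H3)}.

{\rm(a)} For every measurable $u_0:\Omega\to P$ with $\EE(u_0)<\infty$, there is a global renormalized solution with initial datum $u_0$, and $\EE(u(\cdot))\in L^\infty(0,T)$ for all finite $T$.

{\rm(b)} If $U$ is a strong solution on $[0,T]$, then every renormalized solution on $(0,T)$ with initial datum $U(0)$ coincides with $U$.
\end{Theorem}
\end{mdframed}

\begin{mdframed}
\begin{Theorem}[{\bf absorbing set}]\label{T2}
Assume {\rm(H1)--(H3)} and \eqref{m2}. There are constants $\EE_*$ and $C_*$, independent of the solution and of its initial datum, such that every global renormalized solution with $\EE(u_0)<\infty$ satisfies
\begin{equation}\label{m6}
\EE(u(t))+\int_t^{t+1}\!\!\iO G(u)\le\EE_*
\end{equation}
for a.a. $t\ge C_*\log^2(2+\EE(u_0))$.
\end{Theorem}
\end{mdframed}

\begin{mdframed}
\begin{Theorem}[{\bf periodic states, steady states, attractor}]\label{T3}
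Assume {\rm(H1)--(H3)} and \eqref{m2}.

{\rm(a)} If $A_i$, $b_i$, $g$ are $T$-periodic in time, there is a $T$-periodic renormalized solution on $\RR$. If they are independent of time, there is a stationary one. These solutions satisfy \eqref{m6} for a.a. $t\in\RR$.

{\rm(b)} Let $A_i$, $b_i$, $g$ be independent of time, and let $\mathcal A$ be the set of renormalized solutions on $\RR$ with $\EE(u(\cdot))\in L^\infty(\RR)$. Then $\mathcal A$ is nonempty, invariant under time shifts, and compact in $L^1_{\rm loc}(\RR;L^1(\Omega))$. If $u^m$ are global renormalized solutions with $\sup_m\EE(u^m_0)<\infty$ and $t_m\to\infty$, then a subsequence of $u^m(t_m+\cdot)$ converges in this topology to an element of $\mathcal A$.
\end{Theorem}
\end{mdframed}

Thus $\mathcal A$ is a trajectory attractor, cf. Chepyzhov and Vishik \cite{CV}. In the proofs we fix a number $M\ge1$ such that $g$ takes values in $\KK=[0,M]^n$.

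\section{Approximate problem}\label{A}

\subsection{Truncations}

Fix a smooth $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $k\ge2$ put
\[
\zeta_k(z)=\chi\Big(\frac{\log z}{\log k}\Big),\quad\zeta_k(0)=1,\qquad
T_k(u)=\zeta_k(s)\,u+(1-\zeta_k(s))\,k\,e_1,
\]
where $e_1=(1,0,\dots,0)$. The derivatives of $\zeta_k$ are supported in $[k,k^2]$, and $z|\zeta_k'|+z^2|\zeta_k''|\le C/\log k$. Hence $T_k:P\to P$ is smooth, and
\begin{gather}
T_k(u)=u\ \text{ if }s\le k,\qquad s(T_k(u))\ge k\ \text{ if }s\ge k,\qquad T_k(u)=ke_1\ \text{ if }s\ge k^2,\label{a1}\\
|DT_k|\le C,\qquad |D^2T_k(u)|\le\frac{C}{(1+s)\log k}.\label{a2}
\end{gather}

Let $u$ be a renormalized solution on a bounded interval $I$, let $k\ge nM+1$, and put $v=T_k(u)$. Then $v-g\in L^2(I;V^n)$. Taking $\xi=T_k^j$, the $j$-th component of $T_k$, in \eqref{m4} gives
\begin{equation}\label{a3}
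\iQ\big[-v_j\partial_t\psi+F_j\cdot\nabla\psi-f_j\psi\big]=-\iQ q_j\psi\quad\text{for all }\psi\in\TT(I),
\end{equation}
where
\begin{equation}\label{a4}
F_j=\sum_i\partial_iT_k^j(u)J_i(u),\quad f_j=\sum_i\partial_iT_k^j(u)R_i(u),\quad q_j=\sum_{i,l}\partial_{il}T_k^j(u)J_i(u)\cdot\nabla u_l .
\end{equation}
Here $F_j\in L^2$ and $f_j\in L^\infty$. By \eqref{a2},
\begin{equation}\label{a5}
|q_j|\le\frac{C}{\log k}\,(G+s).
\end{equation}

\subsection{A chain rule}

The next lemma is a Dirichlet version of \cite[Lemma 4]{Fi1}. Its proof uses regularization in time only.

\begin{Lemma}\label{L1}
Let $I$ be bounded, let $a:\overline I\times\overline\Omega\to\KK$ be Lipschitz, and let $v:I\times\Omega\to P$ satisfy $v-a\in L^2(I;V^n)$. Suppose that $F_j\in L^2$, $f_j\in L^1$, $\eta\ge0$, and
\begin{equation}\label{a6}
\Big|\iQ\big[-v_j\partial_t\psi+F_j\cdot\nabla\psi-f_j\psi\big]\Big|\le\eta\|\psi\|_\infty\quad\text{for all }\psi\in\TT(I),\ j=1,\dots,n.
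\end{equation}
Let $B=B(v,a)\in C^\infty(P\times\KK)$ be bounded together with its first and second derivatives. Assume that either
\begin{itemize}
\item[\rm(i)] $\phi\in\TT(I)$, or
\item[\rm(ii)] $\phi=\phi(t)\in C_c^\infty(I)$ and $D_vB(c,c)=0$ for all $c\in\KK$.
\end{itemize}
Then, with $B$ evaluated at $(v,a)$ and $\partial_j=\partial_{v_j}$,
\begin{equation}\label{a7}
\Big|\iQ\Big[-B\,\partial_t\phi-\phi\,D_aB\cdot\partial_ta+\sum_jF_j\cdot\nabla(\phi\,\partial_jB)-\phi\sum_jf_j\partial_jB\Big]\Big|\le n\eta\|\phi\|_\infty\|D_vB\|_\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Let $(\cdot)_\delta$ denote convolution in time with an even nonnegative mollifier of small width $\delta$. On the time support of $\phi$ we have $v_\delta\in P$ and $a_\delta\in\KK$, and $v_\delta=a_\delta$ on $\Gamma$. In both cases (i) and (ii), the function $\phi\,\partial_jB(v_\delta,a_\delta)$ is therefore bounded and belongs to $L^2(I;V)$. Hence
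\[
\psi_j=\big(\phi\,\partial_jB(v_\delta,a_\delta)\big)_\delta\in\TT(I),\qquad \|\psi_j\|_\infty\le\|\phi\|_\infty\|D_vB\|_\infty .
\]
Use $\psi_j$ in \eqref{a6} and sum over $j$. The time derivatives give
\[
\iQ\phi\,D_vB(v_\delta,a_\delta)\cdot\partial_tv_\delta=-\iQ\big[B(v_\delta,a_\delta)\partial_t\phi+\phi\,D_aB(v_\delta,a_\delta)\cdot\partial_ta_\delta\big].
\]
As $\delta\to0$, on the time support of $\phi$, we have $(v_\delta,a_\delta)\to(v,a)$ in $L^2(H^1)$ and $\partial_ta_\delta\to\partial_ta$ in $L^2$. Consequently $\psi_j\to\phi\,\partial_jB(v,a)$ in $L^2(I;H^1)$, with a uniform $L^\infty$ bound. We may pass to the limit in every term.
\end{proof}

\begin{Remark}\label{R1}
Suppose that $B$ is constant on $\{s\ge k-1\}\times\KK$, and that $v=T_k(u)$, with $F_j$, $f_j$, $q_j$ given by \eqref{a4}. Then the integrand in \eqref{a7} does not change if $v$, $F_j$, $f_j$ are replaced by $u$, $J_j(u)$, $R_j(u)$, and $q_j\partial_jB=0$. Indeed, $T_k$ is the identity on $\{s(u)<k\}$. On $\{s(u)\ge k\}$, by \eqref{a1}, both $u$ and $v$ lie in the interior of the region where $B$ is constant.
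\end{Remark}

\subsection{Existence of approximate solutions}

For $m\ge2$ define $R^m(u)=\zeta_m(s(u^+))R(u^+)$ on $\RR^n$, where $u^+$ is the componentwise positive part. This map is bounded and globally Lipschitz. On $P$ it is a multiple of $R$ by a factor in $[0,1]$, and it converges to $R$ locally uniformly.

\begin{Proposition}[{\bf approximate solutions}]\label{P1}
Replace $R$ by $R^m$.

{\rm(a)} There is a global renormalized solution $u^m\in C([0,\infty);L^2(\Omega))$ with initial datum $u^m_{0,i}=\min\{u_{0,i},m\}$.

{\rm(b)} If \eqref{m2} holds and the data are $T$-periodic, or independent of time, there is a $T$-periodic, respectively stationary, renormalized solution $u^m\in C(\RR;L^2(\Omega))$.
\end{Proposition}

\begin{proof}
(a) The variational theory of linear parabolic equations and the contraction principle give a weak solution with $u^m_i-g_i\in L^2(0,T;V)\cap H^1(0,T;V')$ for every $T$. The negative part $w$ of $u_i^m$ belongs to $L^2(0,T;V)$, since $g_i\ge0$. Testing with $-w$ and using \eqref{m1}, we get
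\[
\frac12\frac{d}{dt}\iO w^2+\lambda\iO|\nabla w|^2\le\iO w\,b_i\cdot\nabla w .
\]
Gronwall's lemma yields $w=0$. Now \eqref{m4} follows from Lemma \ref{L1}(i) with $v=u^m$, $a=g$, $B=\xi$ and $\eta=0$.

(b) Apply \eqref{m2} to $\min\{v^2,k\}$ and let $k\to\infty$. This gives $\iO v\,b_i\cdot\nabla v=0$ for $v\in V$. Thus the form $\iO(A_i\nabla v-vb_i)\cdot\nabla v$ is coercive on $V$, and the period map of the linear problem is a strict contraction in $L^2(\Omega)$.

For each $T$-periodic $\tilde u\in L^2((0,T)\times\Omega)^n$, the linear system with right-hand side $R^m(\tilde u)$ and boundary conditions \eqref{i2} therefore has a unique $T$-periodic solution $u$. The map $\tilde u\mapsto u$ is continuous in $L^2$. Its range is relatively compact, by the boundedness of $R^m$ and the Aubin--Lions lemma. Schauder's theorem provides a fixed point. Its components are nonnegative, as we see by integrating the above inequality for $w$ over a period. Equation \eqref{m4} follows as in (a).

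In the stationary case we argue in the same way, using the Lax--Milgram and Rellich theorems.
\end{proof}

\section{Uniform bounds}\label{U}

By the Poincar\'e inequality, the regularity class \eqref{m3} implies
\begin{equation}\label{u1}
\iO s\le C_P\iO G+C\quad\text{for a.a. }t,
\end{equation}
where $C_P$ depends only on $\Omega$ and $\Gamma$. Fix $\ep\in(0,1)$ so small that
\begin{equation}\label{u2}
4n\ep\le1,\qquad 12n\ep\Lambda\le\lambda,\qquad 4n\ep\Lambda C_P\le\lambda .
\end{equation}

\subsection{A smooth entropy}

\begin{Lemma}\label{L2}
There is a smooth function $\sigma:[0,\infty)\to(0,1]$ such that, with $y_i=u_i+\sigma(s)$, the function
\[
\Phi(u)=\sum_iy_i(\log y_i+\mu_i-1)
\]
is smooth on $P$ and satisfies
\begin{equation}\label{u3}
|\partial_i\Phi-\log y_i|\le C,\qquad
\sqrt{y_iy_j}\,\Big|\partial_{ij}\Phi-\frac{\delta_{ij}}{y_i}\Big|\le\ep,\qquad
R\cdot D\Phi\le C .
\end{equation}
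\end{Lemma}

\begin{proof}
Let $L(z)$ be a continuous function that bounds both the supremum and the Lipschitz constant of $R$ on $\{u\in P:s(u)\le z+n\}$. Put
\[
\omega(z)=\frac{c_0\,\ep}{(1+z)^2(1+L(z))},
\]
with a small constant $c_0\in(0,1)$ depending on $n$ and $\mu$.

Let $\beta$ be smooth, positive on $(-1,1)$ and zero elsewhere. Choose $c_k>0$ so small that $r(z)=\sum_{k\ge0}c_{k+1}\beta(z-k)$ satisfies $r+|r'|+|r''|\le\omega/4$ on $[0,\infty)$. This is possible because the sum is locally finite. Then $\sigma=r^4$ is positive, and
\begin{equation}\label{u4}
\sigma+|\sigma'|+|\sigma''|\le12\,r^2(r+|r'|+|r''|)^2\le\omega\sqrt\sigma .
\end{equation}

Write $w_i=\log y_i+\mu_i$ and $W=\sum_iw_i$. Since $\sigma\le y_i\le1+s$, we have $\sqrt\sigma\,|w_i|\le C(1+s)$, with $C$ depending only on $\mu$. Differentiation gives
\[
\partial_i\Phi=w_i+\sigma'W,\qquad
\partial_{ij}\Phi=\frac{\delta_{ij}}{y_i}+\sigma'\Big(\frac1{y_i}+\frac1{y_j}\Big)+(\sigma')^2\sum_l\frac1{y_l}+\sigma''W .
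\]
By \eqref{u4}, $|\sigma'W|\le C\omega(1+s)$, which proves the first bound. Likewise,
\[
\sqrt{y_iy_j}\,\Big|\partial_{ij}\Phi-\frac{\delta_{ij}}{y_i}\Big|\le2\omega\sqrt{1+s}+n\omega^2(1+s)+C\omega(1+s)^2\le\ep
\]
if $c_0$ is small. Finally, $R(y)\cdot w\le0$ by \eqref{i3}, and $s(y)\le s+n$. Therefore
\[
R(u)\cdot D\Phi(u)\le(R(u)-R(y))\cdot w+\sigma'W\sum_iR_i(u)\le CL(s)\,\omega(s)(1+s)\le C .\qedhere
\]
\end{proof}

\subsection{Truncated ballistic free energy}

For $u\in P$ and $a\in\KK$ define

\begin{mdframed}
\begin{equation}\label{u5}
H(u,a)=\Phi(u)-\Phi(a)-D\Phi(a)\cdot\big(T_\kappa(u)-a\big).
\end{equation}
\end{mdframed}

\noindent We fix $\kappa\ge nM+1$ so large that $(1+s)\,|D\Phi(a)\cdot\partial_{ij}T_\kappa(u)|\le\ep$ on $P\times\KK$. This is possible by \eqref{a2}, since $D\Phi$ is bounded on $\KK$. The following properties hold uniformly in $a\in\KK$.

First, $T_\kappa$ is the identity near $\KK$, so
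\begin{equation}\label{u6}
H(a,a)=0,\qquad D_uH(a,a)=0 .
\end{equation}
Second, by \eqref{u3} and $\sqrt{y_iy_j}\le1+s$,
\begin{equation}\label{u7}
\partial_{ij}H=\frac{\delta_{ij}}{y_i}+X_{ij},\qquad\sqrt{y_iy_j}\,|X_{ij}|\le2\ep .
\end{equation}
With \eqref{u2} and \eqref{u6}, this yields
\begin{equation}\label{u8}
D_u^2H\ge\frac{1}{2(1+s)}\,{\rm Id},\qquad H(u,a)\ge c\,\frac{|u-a|^2}{1+s}.
\end{equation}
Third, $T_\kappa$ is constant for $s\ge\kappa^2$. Hence
\begin{equation}\label{u9}
D_aH=-D^2\Phi(a)(T_\kappa(u)-a)\ \text{ is bounded},\qquad |D_aD_uH|\le C\,1_{\{s\le\kappa^2\}},
\end{equation}
and, by \eqref{u3},
\begin{equation}\label{u10}
c\,h(u)-C\le H\le C\,h(u),\qquad|\partial_iH-\log y_i|\le C,\qquad R(u)\cdot D_uH\le C .
\end{equation}

The last inequality in \eqref{u10} replaces any control of \eqref{i4}. It is the only quantitative property of $R$ used in the rest of this section, and it survives multiplication of $R$ by a factor in $[0,1]$. \emph{All estimates of this section therefore hold for the reactions $R^m$, with the same $H$ and the same constants.}

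\subsection{Free energy inequality}

Let $u$ be a renormalized solution on $I$, and let $a:\overline I\times\overline\Omega\to\KK$ be Lipschitz with $a=g$ on $\Gamma$. Evaluating $H$ at $(u,a)$, put
\[
\mathcal D=\sum_i\frac{|\nabla u_i|^2}{y_i}\ \ge\ G,\qquad
\PP=D_aH\cdot\partial_ta+R(u)\cdot D_uH-\sum_iJ_i(u)\cdot\nabla(\partial_iH).
\]
Here $\nabla(\partial_iH)=\sum_j\partial_{ij}H\,\nabla u_j+\sum_j\partial_i\partial_{a_j}H\,\nabla a_j$ is understood pointwise.

We first bound $\PP$. By \eqref{u7}, for any vectors $p_i\in\RR^d$,
\begin{equation}\label{u11}
\sum_{i,j}\partial_{ij}H\,A_ip_i\cdot p_j\ge(\lambda-2n\ep\Lambda)\sum_i\frac{|p_i|^2}{y_i}.
\end{equation}
Since $u_i/y_i=1-\sigma/y_i$ and $\sigma\le\sqrt{y_i}$, the drift terms satisfy
\[
\sum_{i,j}\partial_{ij}H\,u_ib_i\cdot\nabla u_j\le\sum_ib_i\cdot\nabla u_i+C\sqrt{\mathcal D}+n\ep\Lambda(s+\mathcal D).
\]
By \eqref{u9} and \eqref{u10}, the remaining terms in $\PP$ are at most $C(1+\sqrt{\mathcal D})$. Using \eqref{u2} and Young's inequality, we obtain
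\begin{equation}\label{u12}
\PP\le-\frac\lambda2\mathcal D+n\ep\Lambda\,s+\sum_ib_i\cdot\nabla u_i+C,
\end{equation}
and hence
\begin{equation}\label{u13}
\PP\le-\frac\lambda4\mathcal D+C(1+s).
\end{equation}

\begin{Proposition}[{\bf free energy inequality}]\label{P2}
The functions $\mathcal D$ and $\PP$ are integrable on $(\tau,t)\times\Omega$, and
\begin{equation}\label{u14}
\iO H(u,a)(t)\le\iO H(u,a)(\tau)+\int_\tau^t\!\!\iO\PP
\end{equation}
for all $\tau<t$ in $I$ outside a null set. If $I=(0,T)$ and $u$ has an initial datum with $\EE(u_0)<\infty$, one may also take $\tau=0$ and $u(0)=u_0$.
\end{Proposition}

\begin{proof}
{\bf Step 1.} For a large integer $\ell$ put $\theta_\ell(z)=\int_0^z\zeta_\ell^2$. Since $\log z\le2\log\ell$ on the support of $\zeta_\ell'$,
\begin{equation}\label{u15}
|\theta_\ell''(z)|\le C\,\frac{\zeta_\ell(z)}{z\log z}\,1_{\{z\ge\ell\}} .
\end{equation}
By \eqref{u10}, the function $B=\theta_\ell(H)$ is constant for large $s$. By \eqref{u6}, $D_uB(c,c)=0$ on $\KK$. Apply Lemma \ref{L1}(ii) to \eqref{a3}, with $k$ large, $\eta=0$, and $f_j-q_j$ in place of $f_j$. In view of Remark \ref{R1},
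\begin{equation}\label{u16}
\Big[\iO\theta_\ell(H)\Big]_\tau^t=\int_\tau^t\!\!\iO\big(\zeta_\ell(H)^2\,\PP-e_\ell\big),\qquad
e_\ell=\theta_\ell''(H)\sum_i\partial_iH\,J_i(u)\cdot\nabla H,
\end{equation}
for $\tau,t$ outside a null set, which we may take independent of $\ell$. As $B$ is bounded and continuous, \eqref{u16} extends to $\tau=0$ when $u$ has an initial datum.

\medskip
{\bf Step 2.} We claim that
\begin{equation}\label{u17}
|e_\ell|\le C\,1_{\{H\ge\ell\}}\big(1+s+G+\zeta_\ell(H)\sqrt{G\mathcal D}\big).
\end{equation}
Since $D_aH$ and $\nabla a$ are bounded,
\[
|e_\ell|\le C|\theta_\ell''(H)|\Big(1+\sum_i(\partial_iH)^2\big(|\nabla u_i|^2+u_i^2\big)\Big).
\]
On $\{H\ge\ell\}$, \eqref{u10} gives $(1+s)\log^2(2+s)\le CH\log H$. If $u_i\ge1$, then $|\partial_iH|\le C\log(2+s)$, so
\[
(\partial_iH)^2\big(|\nabla u_i|^2+u_i^2\big)\le C\,H\log H\,(G+s).
\]
If $u_i<1$, then $u_i\le y_i<2$ and $(\partial_iH)^2\le Cy_i^{-1/2}$, so
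\[
(\partial_iH)^2\big(|\nabla u_i|^2+u_i^2\big)\le C\big(\sqrt{G\mathcal D}+1\big).
\]
Together with \eqref{u15}, these bounds prove \eqref{u17}.

\medskip
{\bf Step 3.} By \eqref{m3}, the function $1+s+G$ is integrable on bounded time intervals. By the Sobolev embedding, $\EE(u(\tau))<\infty$ for a.a. $\tau$. Insert \eqref{u13} and \eqref{u17} in \eqref{u16}, and use Young's inequality and $0\le\theta_\ell(H)\le H$. We get
\[
\frac\lambda8\int_\tau^t\!\!\iO\zeta_\ell(H)^2\,\mathcal D\le\iO H(u,a)(\tau)+C\int_\tau^t\!\!\iO(1+s+G).
\]
Fatou's lemma shows that $\mathcal D$ is integrable. By \eqref{u17} and dominated convergence, $e_\ell\to0$ in $L^1$. By \eqref{u13}, the positive part of $\PP$ is integrable. Letting $\ell\to\infty$ in \eqref{u16} and using Fatou's lemma again, we obtain \eqref{u14}. Since $H\ge0$, this also shows that $\PP$ is integrable.
\end{proof}

In the rest of this section we take $a=g$ and write $E(t)=\iO H(u,g)(t)$. By \eqref{u10}, \eqref{u13} and \eqref{u14}, a solution with an initial datum of finite entropy satisfies
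\begin{equation}\label{u18}
E(t)+\frac\lambda4\int_0^t\!\!\iO G\le E(0)+C\int_0^t(1+E)\quad\text{for a.a. }t.
\end{equation}
The function $E$ is locally bounded by \eqref{u13} and \eqref{u14}, so Gronwall's lemma applies and gives
\begin{equation}\label{u19}
\operatorname*{ess\,sup}_{0<t<T}\EE(u(t))+\int_0^T\!\!\iO G\le C(T)\big(1+\EE(u_0)\big).
\end{equation}

\subsection{Bounds uniform in time}\label{UT}

We now prove Theorem \ref{T2}. Apply \eqref{m2} to $\min\{u_i,k\}-g_i\in V$, $k\ge M$, and let $k\to\infty$. As $\nabla u_i\in L^1(\Omega)$ for a.a. $t$, this gives
\[
\iO b_i\cdot\nabla u_i=\iO b_i\cdot\nabla g_i\le C .
\]
Integrate \eqref{u12} over $\Omega$, and absorb the term $n\ep\Lambda s$ by means of \eqref{u1} and \eqref{u2}. Then \eqref{u14} becomes
\begin{equation}\label{u20}
E(t)+\frac\lambda4\int_\tau^t\!\!\iO G\le E(\tau)+C(t-\tau).
\end{equation}

Next we compare $E$ with $Y=2+\iO G$. The function $v=\sqrt{2+s}$ satisfies $\|v\|_{H^1}^2\le CY$ by \eqref{u1}. Fix $q>2$ with $H^1(\Omega)\subset L^q(\Omega)$. Since
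\[
h(u)\le v^2\log v^2\le v^2\log Y+C\,Y\,(v^2/Y)^{q/2},
\]
we have $E\le CY\log Y$. Distinguishing the cases $Y\ge E$ and $Y<E$, we find $Y\ge cE/\log(2+E)$. Thus there are constants $c_1,C_1>0$ with
\begin{equation}\label{u21}
E(t)+c_1\int_\tau^t\frac{E}{\log(2+E)}\le E(\tau)+C_1(t-\tau).
\end{equation}

Let $\tau_0$ be any starting time allowed in Proposition \ref{P2}. Outside a null set, $E(t)-C_1t$ is nonincreasing. We pass to the right-continuous representative of $E$ on $[\tau_0,\infty)$, which does not increase $E(\tau_0)$. Then \eqref{u21} holds for all $\tau_0\le\tau<t$.

The function $z/\log(2+z)$ is increasing and unbounded. Choose $N_0\ge2$ with $c_1N_0/\log(2+N_0)\ge2C_1$. For $N\ge N_0$, \eqref{u21} yields
\begin{equation}\label{u22}
E(t)\le E(\tau)-\frac{c_1N}{2\log(2+N)}\,(t-\tau)\quad\text{whenever }E>N\text{ on }(\tau,t).
\end{equation}
This has two consequences.

First, once $E\le N$, this bound persists. Otherwise $E(t_1)\le N<E(t)$ for some $t_1<t$. Let $\tau=\sup\{r\in[t_1,t]:E(r)\le N\}$. By \eqref{u21}, $E(\tau)\le N$, so $\tau<t$. Then \eqref{u22} gives $E(t)\le N$, a contradiction.

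Second, $E$ passes from a value at most $2N$ to a value at most $N$ within time $(2/c_1)\log(2+N)$.

Summing these times over the levels $N=2^jN_0<E(\tau_0)$, we conclude that
\begin{equation}\label{u23}
E(t)\le N_0\quad\text{for }t\ge\tau_0+C\log^2\big(2+E(\tau_0)\big).
\end{equation}
Together with \eqref{u10} and \eqref{u20}, this proves Theorem \ref{T2}.

We may also let $\tau_0\to-\infty$ in \eqref{u23}. It follows that
\begin{equation}\label{u24}
\text{every solution on }\RR\text{ with }\EE(u(\cdot))\in L^\infty(\RR)\text{ satisfies \eqref{m6} for a.a. }t\in\RR .
\end{equation}

\section{Convergence}\label{C}

\subsection{Sequential stability}

The argument below follows the strategy of \cite{Fi1}: we pass to the limit in the truncated equations, and then show that the resulting defect disappears as the truncation is removed.

\begin{Proposition}\label{P3}
Let $I$ be bounded. Let $u^m$ be renormalized solutions on $I$ with the same $A_i$, $b_i$, $g$, and with reactions converging to $R$ locally uniformly on $P$. Suppose that
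\[
\operatorname*{ess\,sup}_{t\in I}\EE(u^m(t))+\iQ G(u^m)\le C .
\]
Then a subsequence converges in $L^1(I\times\Omega)$ to a renormalized solution $u$ with reaction $R$. Along this subsequence, $\sqrt{1+u_i^m}\to\sqrt{1+u_i}$ weakly in $L^2(I;H^1)$.
\end{Proposition}

\begin{proof}
Fix $k\ge nM+1$. The sequence $T_k(u^m)$ is bounded in $L^2(I;H^1)$. By \eqref{a3}--\eqref{a5}, its time derivative is bounded in $L^1(I;H^{-d}(\Omega))$. We use Simon's theorem \cite[Corollary 4]{Si}: if $X_0\subset X\subset X_1$ are Banach spaces and the first embedding is compact, then a set bounded in $L^2(I;X_0)$, with time derivatives bounded in $L^1(I;X_1)$, is relatively compact in $L^2(I;X)$. Hence $T_k(u^m)$ is relatively compact in $L^2(I\times\Omega)$.

We have $u^m=T_k(u^m)$ outside a set of measure at most $C/k$. A diagonal subsequence of $u^m$ therefore converges in measure, and we may assume that it converges a.e. The entropy bound gives convergence in $L^1$. The weak convergence of $\sqrt{1+u_i^m}$ follows, and with it \eqref{m3}.

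Now write
\[
\partial_iT_k^j(u^m)J_i(u^m)=\partial_iT_k^j(u^m)\Big(2\sqrt{1+u_i^m}\,A_i\nabla\sqrt{1+u_i^m}-u_i^mb_i\Big).
\]
Since $DT_k$ has compact support, the coefficients in this expression are bounded and converge a.e. Thus the fields $F_j$ in \eqref{a4} converge weakly in $L^2$ to the corresponding expressions for $u$. The functions $f_j$ converge boundedly a.e. By \eqref{a5}, $\|q_j\|_{L^1}\le C/\log k$ uniformly in $m$. Consequently $v=T_k(u)$ satisfies \eqref{a6} with $\eta=C/\log k$.

Let $\xi$ and $\psi$ be as in \eqref{m4}. For large $k$, $\xi$ is constant on $\{s\ge k-1\}$. By Lemma \ref{L1}(i) and Remark \ref{R1}, the modulus of the left-hand side of \eqref{m4} is at most $C\|\psi\|_\infty\|D\xi\|_\infty/\log k$. Letting $k\to\infty$ proves \eqref{m4}.
\end{proof}

\subsection{The initial value problem}

We prove Theorem \ref{T1}(a). The solutions $u^m$ of Proposition \ref{P1}(a) satisfy \eqref{u19} uniformly in $m$. Proposition \ref{P3} and a diagonal argument give a global renormalized solution $u$ with locally bounded entropy. We may assume that $u^m(t)\to u(t)$ in $L^1(\Omega)$ for all $t$ outside a null set. It remains to identify the initial datum. Below, $t\in(0,1)$ lies outside such a null set.

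For $\varphi\in C_c^\infty(\Omega)$, \eqref{a3} and \eqref{a5} give
\[
\Big|\iO\big(T_k(u^m(t))-T_k(u_0^m)\big)\varphi\Big|\le C(k,\varphi)\sqrt t+\frac{C\|\varphi\|_\infty}{\log k}.
\]
Moreover, $\|T_k(w)-w\|_{L^1}\le C\EE(w)/\log k$ for any $w:\Omega\to P$. Let $m\to\infty$, then $t\to0$, and then $k\to\infty$. We find that $u(t)\to u_0$ in distributions. By the entropy bound, the convergence holds weakly in $L^1$.

To obtain strong convergence, put $H_0(w)=H(w,g(0,x))$. By dominated convergence, $\iO H_0(u_0^m)\to\iO H_0(u_0)$. Hence \eqref{u18} for $u^m$, Fatou's lemma and the boundedness of $D_aH$ give
\[
\iO H_0(u(t))\le\iO H_0(u_0)+Ct .
\]
By \eqref{u8},
\[
c\iO\frac{|u(t)-u_0|^2}{1+s(u(t))+s(u_0)}\le\iO H_0(u(t))+\iO H_0(u_0)-2\iO H_0\Big(\frac{u(t)+u_0}2\Big).
\]
The convex functional $\iO H_0$ is weakly lower semicontinuous in $L^1$. The right-hand side therefore has nonpositive upper limit as $t\to0$. By the Cauchy--Schwarz inequality, $u(t)\to u_0$ in $L^1(\Omega)$. This proves Theorem \ref{T1}(a).

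\subsection{Periodic states and the attractor}

We prove Theorem \ref{T3}. Each periodic or stationary solution $u^m$ of Proposition \ref{P1}(b) is bounded in $L^2(\Omega)$, so its entropy is bounded in time. By \eqref{u24} it satisfies \eqref{m6} for a.a. $t$, with $\EE_*$ independent of $m$. Proposition \ref{P3} and a diagonal argument yield a renormalized solution on $\RR$. Periodicity and stationarity pass to the limit, and so does \eqref{m6}, by lower semicontinuity. This proves (a).

In (b), the set $\mathcal A$ contains the stationary solution and is invariant under shifts. By \eqref{u24}, all its elements satisfy \eqref{m6}, so it is compact by Proposition \ref{P3}. By Theorem \ref{T2}, the shifts $u^m(t_m+\cdot)$ satisfy \eqref{m6} on any given bounded interval once $m$ is large. Proposition \ref{P3} provides a subsequence converging to an element of $\mathcal A$.

\section{Weak--strong uniqueness}\label{W}

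We prove Theorem \ref{T1}(b) by the relative entropy argument of \cite{Fi2}. Since $\Phi$ is smooth on all of $P$, no positive lower bound on $U$ is needed.

Choose $M$ so that $U$ also takes values in $\KK$, and apply Proposition \ref{P2} with $a=U$. The function
\[
\varphi=D^2\Phi(U)\big(T_\kappa(u)-U\big)=-D_aH(u,U)
\]
is bounded and belongs to $L^2(0,T;V^n)$. Using its components in \eqref{m5}, we see that $\iO\PP=\iO\QQ$ for a.a. $t$, where
\[
\QQ=R(u)\cdot D_uH-R(U)\cdot\varphi-\sum_iJ_i(u)\cdot\nabla(\partial_iH)+\sum_iJ_i(U)\cdot\nabla\varphi_i .
\]
We claim that $\QQ\le CH(u,U)$ a.e.

On $\{s\ge\kappa\}$ we have $|u-U|\ge c(1+s)$, because $s(U)\le\kappa-1$. Hence $H\ge c(1+s)$ by \eqref{u8}. Since $|\nabla\varphi|\le C(1+\sqrt{\mathcal D})$, inequality \eqref{u13} gives
\[
\QQ\le\PP+C\big(1+\sqrt{\mathcal D}\big)\le C(1+s)\le CH .
\]

On $\{s<\kappa\}$ put $z=u-U$. There $T_\kappa(u)=u$, so
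\[
D_uH=D\Phi(u)-D\Phi(U)=\varphi+r,\qquad r=D\Phi(u)-D\Phi(U)-D^2\Phi(U)z .
\]
All derivatives of $\Phi$ are bounded on this range of concentrations, and
\[
\nabla r=\big(D^2\Phi(u)-D^2\Phi(U)\big)\nabla z+\big(D^2\Phi(u)-D^2\Phi(U)-D^3\Phi(U)z\big)\nabla U .
\]
Consequently,
\[
|r|\le C|z|^2,\qquad|\nabla r|\le C\big(|z||\nabla z|+|z|^2\big),\qquad
\Big|\nabla(\partial_iH)-\sum_j\partial_{ij}H\,\nabla z_j\Big|\le C|z| .
\]
Substituting $\varphi=D_uH-r$ in $\QQ$, we get
\[
\QQ=(R(u)-R(U))\cdot D_uH+R(U)\cdot r-\sum_i(A_i\nabla z_i-z_ib_i)\cdot\nabla(\partial_iH)-\sum_iJ_i(U)\cdot\nabla r_i .
\]
By \eqref{u11}, the local Lipschitz continuity of $R$, and \eqref{u8},
\[
\QQ\le-c|\nabla z|^2+C|z||\nabla z|+C|z|^2\le C|z|^2\le CH .
\]

The claim is proved. Since $H(u_0,U(0))=0$, inequality \eqref{u14} now reads
\[
\iO H(u,U)(t)\le C\int_0^t\!\!\iO H(u,U)\quad\text{for a.a. }t\in(0,T).
\]
Gronwall's lemma and \eqref{u8} give $u=U$. This completes the proof of Theorem \ref{T1}.

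\section{Concluding remarks}

If $R(u)$ is integrable, we may let $k\to\infty$ in \eqref{a3} for Lipschitz test functions, using \eqref{a2} and \eqref{a5}. Then $u$ is a weak solution in the usual sense. For stationary solutions we have $\sqrt{1+u_i}\in H^1(\Omega)$. By the Sobolev embedding, the steady states of Theorem \ref{T3} are thus weak solutions for polynomial reactions of any degree if $d\le2$, and of degree at most three if $d=3$.

We do not claim that renormalized solutions are bounded, or unique in the absence of a strong solution. Two restrictions of our results should also be noted.

\begin{itemize}
\item All species satisfy the Dirichlet condition on the same set $\Gamma$. This is what makes $D_uH(u,g)$ vanish there. When different species obey boundary conditions of different types, blow-up is known to occur in some reaction--diffusion systems, see Hollis \cite{Ho}.

\item Theorems \ref{T2} and \ref{T3} use condition \eqref{m2}. For general bounded drifts we obtain global existence and weak--strong uniqueness, but we do not know whether an absorbing set exists.
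\end{itemize}

\end{document}
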